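\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2.6cm,vmargin=2.6cm]{geometry}
\usepackage{natbib}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\bmu}{\bar\mu}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A Population's Capacity for Private Private Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a population of Bayesian agents who learn about a binary state with prior $\mu$ from mutually independent signals. The agents' mutual informations with the state are known to add up to at most its entropy. We ask how much information can be distributed when no agent holds more than a small part of it, and show that the answer is $\ln\mu\cdot\ln(1-\mu)$ nats. For a uniform prior this is a fraction $\ln 2$ of the entropy.
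We then determine exactly which profiles of mutual informations are feasible, for any number of agents, provided that all entries lie below a threshold that depends only on the prior. The frontier is attained only by structures in which every agent can veto the more likely state. As an application, we find the most informative feasible symmetric product distribution of posteriors for every sufficiently large population.
\end{abstract}

\section{Introduction}

A common prior restricts the beliefs that a group of agents can hold. The study of these restrictions goes back to \citet{dawid1995}. \citet{abst2021} characterize the feasible joint distributions of posteriors by a no-trade condition, and \citet{ab2022} characterize the feasible distributions over empirical distributions of posteriors in a population.

The restrictions are especially strong when the agents' signals are independent of each other. \citet{hst} call such signals \emph{private private}. They arise when a designer must inform each agent without telling her anything about her peers, and when independent votes or causes determine an outcome. For two agents and a binary state the problem is solved: \citet{hst} describe the Pareto frontier by conjugate distributions, extending results of \citet{gutmann1991} and \citet{abst2021}. For more agents, the available criteria are implicit. \citet{hst} reduce Pareto optimality to a uniqueness problem in tomography, and \citet{ab2022} reduce the feasibility of a symmetric product distribution to a mean-preserving spread condition on a multinomial distribution. Neither criterion says how much a population can know.

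The main quantitative result on this question is due to \citet{hst}. If $I_i$ is the mutual information between agent $i$'s signal and the state, then $\sum_i I_i$ is at most the entropy $H(\mu)$ of the state. For a binary state they also improve this bound by a term that is quadratic in the $I_i$. The entropy can thus be viewed as a pie that the agents divide. One agent can take all of it, but part of the pie is lost when it is shared.

In this work we determine how much is lost in a large population. Our first result (Theorem \ref{thm:capacity}) says that as the largest $I_i$ tends to zero, the maximal total information tends to
\[
V(\mu)=\ln\mu\cdot\ln(1-\mu).
\]
The agents may be heterogeneous and their signal spaces are arbitrary. The function $V$ is familiar as an approximation of the entropy: \citet{topsoe2001} shows that $\ln 2\le V(\mu)/H(\mu)\le 1$. Hence a large population can retain at least $69\%$ of the pie, and with a uniform prior it can retain no more.

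Our second result (Theorem \ref{thm:region}) is exact. Once every $I_i$ is below a threshold that depends only on $\mu$, the profile $(I_1,\ldots,I_n)$ is feasible if and only if it satisfies a single explicit inequality. Equality holds only for a \emph{veto structure}, in which each agent either learns the state or learns very little. Our proof does not give a numerical value for the threshold. We conjecture that the threshold can be dropped, but we do not prove this.

We discuss three further topics.

\paragraph{Symmetric product distributions} For every sufficiently large $n$, we find the most informative distribution of posteriors $Q$ for which $Q^n$ is feasible. With a uniform prior it carries about $51\%$ more information than the best symmetric binary signals, which were found by \citet{ab2022}.

\paragraph{Voting} The same result identifies the anonymous voting rule whose outcome reveals the most about a voter. In a large electorate it is a unanimity rule.

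\paragraph{Multiple states} Chaining veto structures shows that a large population never needs to lose more than one nat, whatever the number of states.

\medskip
Extremal problems of a similar kind appear in other fields. In the conjecture of \citet{ck2014} on the most informative Boolean function, proved by \citet{chen2026}, the optimum depends on a single coordinate. When influential coordinates are excluded and no value of a coordinate is too rare, the invariance principle of \citet{moo2010} leads to Gaussian optima such as majority. In our problem the signals may be rare, and the optimum is of Poisson type. Optima resembling veto structures are known for quadratic criteria. They appear in the theorem of \citet{ak1978} on sums of squared degrees in graphs, which corresponds to two agents, and in the mean-variance bounds of \citet{lp2024} for independent sums. We do not use any of these results.

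Section \ref{sec:warm} presents an example and the idea of the proof. Section \ref{sec:main} contains the model, the two theorems, and the proof of Theorem \ref{thm:capacity}. Section \ref{sec:region} proves Theorem \ref{thm:region}. Sections \ref{sec:sym} and \ref{sec:multi} contain the applications.

\section{Warm-up Example}\label{sec:warm}

Let the prior be $\frac12$, so that the entropy of the state is $\ln 2\approx 0.693$ nats. We compare two ways to inform $n$ agents with independent signals.

In the first, $n=2m+1$, every agent tosses a fair coin, and the state is the majority outcome. Each posterior equals $\frac12\pm\binom{2m}{m}2^{-2m-1}\approx\frac12\pm\frac{1}{\sqrt{2\pi n}}$. By \citet[Example 2]{ab2022}, this is the best that symmetric binary signals can do. The total information tends to $1/\pi\approx0.318$.

In the second, every agent tosses a coin that shows ``veto'' with probability $1-2^{-1/n}$, and the state is $1$ if and only if somebody vetoes. An agent vetoes with probability about $\frac{\ln 2}{n}$, in which case she learns the state and gains $\ln 2$ nats. Otherwise her belief moves by $O(1/n)$ and she gains $O(1/n^2)$ nats. The total information tends to $(\ln 2)^2\approx 0.480$.

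We now explain informally why no structure does better. Suppose that large populations can exceed $V$ by some factor, and let $\Gamma>1$ be the largest such factor over all priors. Take a structure that attains it and publish the signals of a small group of agents. The remaining signals are still independent, so we obtain a problem of the same kind with a new, random prior.

Publication has two effects. It lowers the expected value of $V$, although by less than it lowers the expected entropy. It also raises the information of the remaining agents, because independent signals are complements. Proposition \ref{pro:key} below compares the two effects. It implies that after publication the remaining agents exceed $V$ by a factor larger than $\Gamma$, which is a contradiction.

\section{Model and the Main Result}\label{sec:main}

The state is $\omega\in\{0,1\}$, with prior $\mu=\Prob(\omega=1)\in(0,1)$. We write
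\[
\bmu=1-\mu,\qquad \alpha=-\ln\mu,\qquad \beta=-\ln\bmu .
\]
For $m\in[0,1]$ let $H(m)=-m\ln m-(1-m)\ln(1-m)$ and $V(m)=\ln m\cdot\ln(1-m)$, with both functions equal to $0$ at the endpoints. Thus $V(\mu)=\alpha\beta$. Let
\[
D(x\|m)=x\ln\frac xm+(1-x)\ln\frac{1-x}{1-m},\qquad D(x)=D(x\|\mu).
\]

\begin{definition}
A \emph{private private structure}, or \emph{structure} for short, is a joint distribution of $(\omega,s_1,\ldots,s_n)$ under which the signals $s_1,\ldots,s_n$ are mutually independent. The posterior of agent $i$ is $x_i=\Prob(\omega=1\mid s_i)$, and her \emph{information} is $I_i=I(\omega;s_i)=\E D(x_i)$. A profile $(I_1,\ldots,I_n)$ is \emph{feasible} for $\mu$ if it is induced by some structure with prior $\mu$.
\end{definition}

Replacing each signal by the posterior it induces preserves independence and information, so we may assume that signals are real-valued. We use two elementary facts. First, for every set $T$ of agents,
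\begin{equation}\label{eq:pie}
\sum_{i\in T}I_i\le I(\omega;s_T)\le H(\mu).
\end{equation}
This is the bound of \citet{hst}. It follows from the chain rule, since independence gives $I(\omega;s_i\mid s_U)=I(\omega,s_U;s_i)\ge I_i$ for $i\notin U$. Second, the entries of a feasible profile can be lowered at will, by erasing each signal independently with a suitable probability.

\subsection{Main Result}

Let $C_\varepsilon(\mu)$ be the supremum of $\sum_i I_i$ over all $n$ and all feasible profiles with $\max_i I_i\le\varepsilon$.

\begin{theorem}\label{thm:capacity}
For every $\mu\in(0,1)$,
\[
\lim_{\varepsilon\to0}C_\varepsilon(\mu)=\ln\mu\cdot\ln(1-\mu).
\]
Moreover, $C_\varepsilon(\mu)/V(\mu)$ converges to $1$ uniformly in $\mu$.
\end{theorem}

To state the exact result we define the optimal structures. Let $t_1,\ldots,t_n\ge0$ satisfy $\sum_i t_i\le1$, and put $t_0=1-\sum_{i\ge 1}t_i$. In the \emph{veto structure} with shares $t_1,\ldots,t_n$, each $i\in\{0,1,\ldots,n\}$ independently casts a veto with probability $1-\bmu^{\,t_i}$. The state is $1$ if and only if some veto is cast. Agent $i\ge1$ observes only whether she cast a veto, and nobody observes index $0$.

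The prior of this structure is $\mu$. Agent $i$ has posterior $1$ if she vetoes and posterior $1-\bmu^{\,1-t_i}$ otherwise. Her information is therefore $\varphi_\mu(t_i)$, where
\[
\varphi_\mu(t)=H(\mu)-\bmu^{\,t}H(\bmu^{\,1-t}),\qquad t\in[0,1].
\]
Differentiating gives
\[
\varphi_\mu'(t)=-\beta\bmu^{\,t}\ln(1-\bmu^{\,1-t})=\beta\bmu\sum_{j\ge1}\frac{\bmu^{\,(j-1)(1-t)}}{j}.
\]
So $\varphi_\mu$ is an increasing convex bijection from $[0,1]$ to $[0,H(\mu)]$, and
\begin{equation}\label{eq:phi}
\varphi_\mu'(0)=V(\mu),\qquad \varphi_\mu''(0)=V(\mu)^2\,\frac{e^\alpha-1-\alpha}{\alpha^2}.
\end{equation}
We denote its inverse by $\ell_\mu$. Exchanging the names of the two states gives the \emph{mirror} veto structures, whose informations are described by $\varphi_{\bmu}$ and $\ell_{\bmu}$.

\begin{theorem}\label{thm:region}
For every $\mu\in(0,\frac12]$ there is $\varepsilon(\mu)>0$ with the following property. For every $n$, a profile $(I_1,\ldots,I_n)\in[0,\varepsilon(\mu)]^n$ is feasible if and only if
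\[
\sum_{i=1}^n\ell_\mu(I_i)\le1 .
\]
If equality holds, then every structure that induces the profile has the same joint distribution of $(\omega,x_1,\ldots,x_n)$ as a veto structure or, when $\mu=\frac12$, as a veto structure or its mirror.
\end{theorem}

The case $\mu>\frac12$ follows by exchanging the states. The ``if'' part of Theorem \ref{thm:region} is given by the veto structure with shares $\ell_\mu(I_i)$. Equal shares give total information $n\varphi_\mu(1/n)\ge V(\mu)$, and hence $C_\varepsilon(\mu)\ge V(\mu)$ for every $\varepsilon>0$. The rest of the work is to prove the upper bounds.

\subsection{The complementarity inequality}

Let $L=H-V$; by Theorem \ref{thm:capacity}, this will be the information that is lost. For $m\in(0,1)$ put
\[
A(m)=-\frac{(1-m)\ln(1-m)}{m},\qquad B(m)=-\frac{m\ln m}{1-m}.
\]
Both lie in $(0,1)$, because $\ln z<z-1$ for $z\ne1$. Differentiation gives
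\[
-V''(m)=\frac{2-A(m)-B(m)}{m(1-m)},\qquad -L''(m)=\frac{A(m)+B(m)-1}{m(1-m)} .
\]
The identity $\int_0^1(1-s)(1-sm)^{-2}\,ds=(-\ln(1-m)-m)/m^2$, applied at $m$ and at $1-m$, turns the second formula into
\begin{equation}\label{eq:Lpp}
-L''(m)=\int_0^1(1-s)\left[\frac1{(1-sm)^2}+\frac1{(1-s(1-m))^2}\right]ds .
\end{equation}
Thus $V$ and $L$ are strictly concave, and $A+B>1$. By \eqref{eq:Lpp}, $(-L'')^{-1/2}$ is a constant times a power mean, with exponent $-2$, of positive affine functions of $m$. Hence it is concave, by the reverse Minkowski inequality.

Fix the prior $\mu$. For $m,x\in[0,1]$ define
\[
\Delta(m)=L(\mu)+L'(\mu)(m-\mu)-L(m),
\]
\[
k(m,x)=w-\ln(1+w),\qquad\text{where } w=\frac{(m-\mu)(x-\mu)}{\mu\bmu}\ge-1 .
\]
The function $D$ is the gap between $H$ and its tangent at $\mu$, and $\Delta$ is the same gap for $L$. Since $L$ and $H-L$ are concave, $0\le\Delta\le D$. We will see that $k(m,x)$ measures the complementarity between two independent signals that induce the posteriors $m$ and $x$.

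The quotients $D(x)/(x-\mu)^2$ and $\Delta(m)/(m-\mu)^2$ extend to positive continuous functions on $[0,1]$. Also $k(m,x)=w^2\int_0^1\frac{s\,ds}{1+sw}$. Therefore
\[
R(m,x)=\frac{V(\mu)\,k(m,x)}{\Delta(m)\,D(x)}
\]
extends to a continuous function from $[0,1]^2$ to $(0,\infty]$.

\begin{proposition}\label{pro:key}
For all $m,x\in[0,1]$ we have $R(m,x)\ge1$. Equality holds only at $(0,0)$ and $(1,1)$.
\end{proposition}

The following lemma reduces the proposition to a check at nine points.

\begin{lemma}\label{lem:three}
Let $F:[0,1]\to[0,\infty]$ and $G:[0,1]\to[0,\infty)$ be continuous, twice continuously differentiable on $(0,1)$, and equal to zero at $\mu$ together with their first derivatives. Suppose that $F''=\lambda^{-2}$ and $G''=\gamma^{-2}$ on $(0,1)$, where $\lambda$ is positive and affine and $\gamma$ is positive and concave. If $F(0)\ge G(0)$, $F(1)\ge G(1)$, and $F''(\mu)>G''(\mu)$, then $F>G$ on $(0,1)\setminus\{\mu\}$.
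\end{lemma}

\begin{proof}
We have $(F-G)''\ge0$ exactly on the set $\{\gamma\ge\lambda\}$. This set is an interval that contains $\mu$ in its interior. On it, $F-G$ is convex with a strict minimum $0$ at $\mu$, so $F-G$ is positive at its other points. On each of the at most two remaining intervals, $F-G$ is concave, positive at the inner endpoint, and nonnegative at the outer endpoint. Hence it is positive in between.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:key}]
Write $A=A(\mu)=\bmu\beta/\mu$ and $B=B(\mu)=\mu\alpha/\bmu$, so that $V(\mu)=AB$. Since $V'(\mu)=\alpha/\bmu-\beta/\mu$, we have
\[
D(1)=\alpha,\qquad k(1,1)=\frac{\bmu}{\mu}-\alpha,\qquad \Delta(1)=\alpha-V(\mu)-\bmu V'(\mu)=\beta\Big(\frac\bmu\mu-\alpha\Big)=A(1-B).
\]
Near $\mu$ we have $D(x)\sim\frac{(x-\mu)^2}{2\mu\bmu}$ and $\Delta(m)\sim(A+B-1)\frac{(m-\mu)^2}{2\mu\bmu}$, and $k\sim w^2/2$ as $w\to0$. Consequently,
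\[
R(1,1)=1,\quad R(\mu,1)=\frac{A}{A+B-1},\quad R(1,\mu)=\frac{\alpha}{1-B},\quad R(\mu,\mu)=\frac{2AB}{A+B-1}.
\]
The last three values exceed $1$. Indeed, $B<1$; next, $\alpha+B=\alpha/\bmu>1$; and finally $AB>A+B-1$ because $(1-A)(1-B)>0$. Exchanging the states gives $R(0,0)=1$, $R(\mu,0)>1$, and $R(0,\mu)>1$. At $(0,1)$ and $(1,0)$ we have $w=-1$, so $R=\infty$.

Now fix $x\in\{0,\mu,1\}$ and apply Lemma \ref{lem:three} to $F(m)=R(m,x)\Delta(m)$ and $G=\Delta$. If $x\ne\mu$, then $F$ is a positive multiple of $k(\cdot,x)$, whose second derivative is a positive multiple of $(1+w)^{-2}$. If $x=\mu$, then $F$ is a positive multiple of $(m-\mu)^2$. In both cases $F''$ has the required form, and so does $G''$ by \eqref{eq:Lpp}. The three numerical hypotheses are $R(0,x)\ge1$, $R(1,x)\ge1$, and $R(\mu,x)>1$. We conclude that $R(m,x)>1$ for all $m\in(0,1)$ and $x\in\{0,\mu,1\}$.

Next fix any $m\in[0,1]$ and apply the lemma to $F(x)=R(m,x)D(x)$ and $G=D$. Here $\gamma(x)=\sqrt{x(1-x)}$ is concave, and $F''$ has the required form for the same reason as before. We already know that $R(m,0)\ge1$, $R(m,1)\ge1$, and $R(m,\mu)>1$. Hence $R(m,x)>1$ for all $x\in(0,1)$.
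\end{proof}

\subsection{Proof of Theorem \ref{thm:capacity}}\label{sec:proof}

Define
\[
\Gamma(\varepsilon)=\sup_{m\in(0,1)}\frac{C_\varepsilon(m)}{V(m)},\qquad \Gamma=\lim_{\varepsilon\downarrow0}\Gamma(\varepsilon).
\]
We have $C_\varepsilon\le H$ by \eqref{eq:pie}, and $H(m)/V(m)\to1$ as $m$ tends to $0$ or $1$. So $\Gamma(\varepsilon)$ is finite. It is also monotone in $\varepsilon$, and $\Gamma\ge1$. It remains to show that $\Gamma\le1$.

We first describe the effect of publishing the signals of a group. Let $\theta(x)=\ln\frac{x\bmu}{(1-x)\mu}$ be the log-likelihood ratio that corresponds to the posterior $x$.

\begin{lemma}\label{lem:publish}
Consider a structure whose posteriors are bounded away from $0$ and $1$, and suppose that $\E|\theta(x_j)|\le\tau$ for all $j$. Let $T$ be a set of agents and let $M=\Prob(\omega=1\mid s_T)$. Then
\[
\sum_{j\notin T}\big(I_j+\E\, k(M,x_j)\big)\le\Gamma(\tau)\,\E V(M).
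\]
\end{lemma}

\begin{proof}
For $j\notin T$ let $z_j=\Prob(\omega=1\mid s_T,s_j)$ and $\theta_j=\theta(x_j)$, and define
\[
v_j=\E\Big[\theta_jz_j-\ln\big(1-M+Me^{\theta_j}\big)\ \Big|\ s_T\Big].
\]
Conditional on $s_T$, the signals outside $T$ form a structure with prior $M$, and their marginal distributions are unchanged. The Gibbs variational inequality states that $\theta z-\ln(1-M+Me^\theta)\le D(z\|M)$. So $v_j$ is at most agent $j$'s information in this conditional structure. Moreover, $\ln(1-M+Me^\theta)\ge M\theta$ by Jensen's inequality, and therefore $v_j\le\E|\theta_j|\le\tau$.

By erasing signals, we can lower the information of each agent $j\notin T$ in the conditional structure to $\max(v_j,0)\le\tau$. The definition of $\Gamma(\tau)$ then gives
\[
\sum_{j\notin T}v_j\le\Gamma(\tau)V(M).
\]
This also holds when $M\in\{0,1\}$, since then every $v_j$ is zero.

It remains to compute $\E v_j$. Let $w_j=(M-\mu)(x_j-\mu)/(\mu\bmu)$. We have
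\[
1-M+Me^{\theta_j}=\frac{\bmu}{1-x_j}(1+w_j),\qquad \theta_jx_j-\ln\frac{\bmu}{1-x_j}=D(x_j).
\]
Also $\E[\theta_jz_j]=\E[\theta_j\omega]=\E[\theta_jx_j]$. Hence $\E v_j=I_j-\E\ln(1+w_j)$. Since $M$ and $x_j$ are independent, $\E w_j=0$, and so $\E v_j=I_j+\E\,k(M,x_j)$.
\end{proof}

Call a sequence of structures \emph{extremal} if their priors converge to some $\mu\in(0,1)$, their largest informations $\varepsilon=\max_iI_i$ converge to $0$, and their total informations converge to $\Gamma V(\mu)$. We suppress the index of the sequence, and $o(1)$ refers to limits along it. We write $V$ for $V(\mu)$.

\paragraph{Step 1: adding noise.} Take an extremal sequence and let $\eta=\varepsilon^{1/4}$. With probability $\eta$, replace the state by an independent draw from the prior. This moves every posterior toward the prior by a fraction $\eta$ of the distance. The quotient $D(x\|m)/(x-m)^2$ is positive and jointly continuous for $x\in[0,1]$ and $m$ near $\mu$. So the operation multiplies every value $D(x_i)$ by $1+o(1)$, uniformly, and the sequence remains extremal.

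The new posteriors are at distance at least of order $\eta$ from $0$ and $1$, and on this range $\theta$ is $O(1/\eta)$-Lipschitz. Pinsker's inequality, $D(x\|m)\ge2(x-m)^2$, gives
\[
\max_j\E|\theta(x_j)|=O(\sqrt\varepsilon/\eta)=o(1).
\]

\paragraph{Step 2: publishing a small group.} Fix $t\in(0,V)$. Since $\varepsilon\to0$, we can choose a set $T$ of agents with $\sum_{i\in T}I_i=t+o(1)$. Let $M$ be the posterior given $s_T$, and put
\[
J=\E D(M),\qquad \bar\Delta=\E\Delta(M).
\]
Then $0\le\bar\Delta\le J$, and $J\ge t-o(1)$ by \eqref{eq:pie}. Since $V=H-L$ and the mean of $M$ is the prior, $\E V(M)=V-J+\bar\Delta+o(1)$. The agents outside $T$ have total information $\Gamma V-t+o(1)$. Lemma \ref{lem:publish} therefore yields
\begin{equation}\label{eq:main}
\sum_{j\notin T}\E\,k(M,x_j)\le t-\Gamma J+\Gamma\bar\Delta+o(1).
\end{equation}

\paragraph{Step 3: the contradiction.} Suppose that $\Gamma>1$. Since $H/V$ tends to $1$ at the endpoints, priors that nearly attain $\Gamma(\varepsilon)$ stay away from $0$ and $1$. Hence an extremal sequence exists. By Proposition \ref{pro:key} and the independence of $M$ and $x_j$, the left-hand side of \eqref{eq:main} is at least $(\Gamma V-t)\bar\Delta/V-o(1)$. The terms $\Gamma\bar\Delta$ cancel, and we obtain
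\[
\Gamma J\le t+\frac tV\bar\Delta+o(1)\le t+\frac tVJ+o(1).
\]
Since $J\ge t-o(1)$, this implies $\Gamma-t/V\le1$. As $t$ can be arbitrarily small, $\Gamma\le1$, a contradiction. This proves Theorem \ref{thm:capacity}. \qed

\section{Feasible Information Profiles}\label{sec:region}

We prove Theorem \ref{thm:region} in two steps. We first show that a nearly optimal structure is close to a veto structure or to its mirror. We then show that the veto structure is exactly optimal among the structures that are close to it.

Throughout this section the prior $\mu\in(0,1)$ is fixed and $V=V(\mu)$. The \emph{information measure} of a structure is the measure $\rho$ on $[0,1]$ given by
\[
\rho(U)=\sum_i\E\big[D(x_i)\one_{\{x_i\in U\}}\big].
\]
Its total mass is $\sum_iI_i$, and it records which posteriors carry the information.

\subsection{Nearly optimal structures}

\begin{proposition}\label{pro:rigid}
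Consider a sequence of structures with prior $\mu$ such that $\max_iI_i\to0$ and $\sum_iI_i\to V$. Every weak limit point of their information measures is $V\delta_0$ or $V\delta_1$.
\end{proposition}

\begin{proof}
Pass to a subsequence along which $\rho$ converges to a measure $\rho_\infty$ of mass $V$. The sequence is extremal because $\Gamma=1$, and the noise of Step 1 does not change $\rho_\infty$. Fix $t\in(0,V)$ and choose $T$ as in Step 2. Since $J\ge t-o(1)$, inequality \eqref{eq:main} gives
\[
\sum_{j\notin T}\E\,k(M,x_j)\le\bar\Delta+o(1).
\]
The ratio $\Delta/D$ is bounded below by a positive constant, so $\bar\Delta$ is bounded away from zero. Since $M$ is independent of the $x_j$, each structure in the sequence has a point $m\ne\mu$ with
\[
\sum_{j\notin T}\E\,k(m,x_j)\le(1+o(1))\Delta(m).
\]
Equivalently, $\sum_{j\notin T}\E[R(m,x_j)D(x_j)]\le V+o(1)$.

The function $R_2=\min(R,2)$ is bounded and continuous on $[0,1]^2$, and the agents in $T$ contribute mass $t+o(1)$ to $\rho$. Passing to the limit, we get
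\[
\min_{m\in[0,1]}\int R_2(m,x)\,d\rho_\infty(x)\le V+2t .
\]
This holds for every small $t$, so some $m$ satisfies $\int R_2(m,x)\,d\rho_\infty(x)\le V$. By Proposition \ref{pro:key}, $m\in\{0,1\}$ and $\rho_\infty=V\delta_m$.
\end{proof}

\subsection{Structures close to a veto structure}

We need the following tail bound, whose proof is in Appendix \ref{app:tail}.

\begin{lemma}\label{lem:tail}
Let $Y_1,\ldots,Y_n$ be bounded independent random variables with mean zero, and suppose that $Y_i\le b_0$ for all $i$, where $b_0>0$. Let $Y=\sum_iY_i$ and $\sigma^2=\E Y^2$. Then $\E(Y-b)^+\le2\sigma^3/(b-b_0)^2$ for every $b>b_0$.
\end{lemma}

\begin{proposition}\label{pro:local}
Consider a sequence of structures with prior $\mu\in(0,1)$ such that $\max_iI_i\to0$ and $\rho\to V\delta_1$. All but finitely many of them satisfy $\sum_i\ell_\mu(I_i)\le1$, with equality only if $(\omega,x_1,\ldots,x_n)$ is distributed as in a veto structure.
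\end{proposition}

\begin{proof}
All statements below refer to structures far enough along the sequence. Put $c=|H'(\mu)|+1$ and $b'=\beta/\mu+2$. Fix $\eta\in(0,\bmu)$ so small that
\begin{equation}\label{eq:eta}
\kappa:=\frac{\ln(1/\eta)-c}{2}>\frac\alpha\bmu+b' .
\end{equation}
Call agent $i$ \emph{confident} if $x_i>1-\eta$, and denote this event by $E_i$. Define
\[
p_i=\Prob(E_i),\quad r_i=\E[(1-x_i)\one_{E_i}],\quad m_i=\E[x_i\mid E_i^c],\quad K_i=\E[D(x_i\|m_i)\one_{E_i^c}],
\]
and let $r=\sum_ir_i$ and $K=\sum_iK_i$. The quantity $r$ measures how far the confident agents are from certainty, and $K$ is the information carried by the variation among the other posteriors.

We have $p_i\le I_i/D(1-\eta)$. Hence $p_i\to0$ and $m_i\to\mu$, uniformly in $i$. The convergence $\rho\to V\delta_1$ gives $\sum_ip_i\to V/D(1)=\beta$. Replacing $m_i$ by $\mu$ can only increase $K_i$, so $K\le\rho([0,1-\eta])\to0$.

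Let $E=\bigcup_iE_i$ and $P=\Prob(E^c)=\prod_i(1-p_i)$, so that $P\to\bmu$. The state differs from the veto outcome $\one_E$ with the two error probabilities
\[
e_0=\Prob(\omega=1,\,E^c),\qquad e_1=\Prob(\omega=0,\,E)\le r .
\]
They satisfy $\bmu-P=e_1-e_0$.

\medskip\noindent\emph{Comparison with a veto structure.} Define $t_i$ by $\bmu^{\,t_i}=1-p_i$. By the concavity of the logarithm,
\begin{equation}\label{eq:shares}
\sum_it_i=\frac{-\ln P}{\beta}\le1+\frac{e_1-e_0}{\beta P}.
\end{equation}
An agent with share $t_i$ who does not veto has the posterior $m_i^0=1-\bmu/(1-p_i)$. Since $\E x_i=\mu$, we have $m_i-m_i^0=r_i/(1-p_i)$. Furthermore,
\[
\E H(x_i)=(1-p_i)H(m_i)-K_i+\E[H(x_i)\one_{E_i}],
\]
and $H(x)\ge(1-x)\ln(1/\eta)$ for $x>1-\eta$. It follows that
\begin{align*}
I_i-\varphi_\mu(t_i)&=(1-p_i)\big(H(m_i^0)-H(m_i)\big)+K_i-\E[H(x_i)\one_{E_i}]\\
&\le c\,r_i+K_i-\ln(1/\eta)\,r_i=K_i-2\kappa r_i .
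\end{align*}
The function $\ell_\mu$ is concave, and $V\le\varphi_\mu'(t_i)\le2V$ because $t_i\to0$. Therefore
\[
\ell_\mu(I_i)\le t_i+\frac{K_i-2\kappa r_i}{\varphi_\mu'(t_i)}\le t_i+\frac{K_i-\kappa r_i}{V}.
\]
Summing over $i$ and using \eqref{eq:shares} together with $V=\alpha\beta$, we obtain
\begin{equation}\label{eq:local}
V\Big(\sum_i\ell_\mu(I_i)-1\Big)\le\frac\alpha P(e_1-e_0)+K-\kappa r .
\end{equation}

\medskip\noindent\emph{Bounding $K$ by the errors.} Let $g_i(x)=D(x\|m_i)/(x-m_i)$, with $g_i(m_i)=0$, and define
\[
Y_i=\big(g_i(x_i)-\E[g_i(x_i)\mid E_i^c]\big)\one_{E_i^c},\qquad Y=\sum_iY_i .
\]
The $Y_i$ are independent, and each has mean zero conditional on the indicators $\one_{E_1},\ldots,\one_{E_n}$. Hence $\E[Y\one_E]=0$. Also $\E[\omega Y_i]=\E[x_iY_i]=K_i$. Thus
\begin{equation}\label{eq:K}
K=\E\big[Y(\omega-\one_E)\big].
\end{equation}

The bound $D(x\|m)\le(x-m)^2/(m(1-m))$ gives $|g_i(x)|=O(|x-m_i|)$. By Pinsker's inequality, $\E[g_i(x_i)^2\one_{E_i^c}]=O(K_i)$, uniformly in $i$. So $\E Y^2=O(K)$, and the constants subtracted in the definition of the $Y_i$ tend to zero uniformly.

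By the convexity of $D(\cdot\|m_i)$, the function $g_i$ is increasing. Uniformly in $i$,
\[
g_i(0)\to-\frac\beta\mu,\qquad g_i(1-\eta)\to\frac{D(1-\eta)}{1-\eta-\mu}<\frac{D(1)}{1-\mu}=\frac\alpha\bmu .
\]
We can therefore fix constants $0<b_0<b<\alpha/\bmu$ such that $-(b'-1)\le Y_i\le b_0$ for all $i$. Applying Lemma \ref{lem:tail} to $Y$ and to $-Y$, we get from \eqref{eq:K}
\[
K\le b\,e_0+b'e_1+\E(Y-b)^++\E(-Y-b')^+\le b\,e_0+b'e_1+O(K^{3/2}).
\]
Since $K\to0$, this means that
\begin{equation}\label{eq:Kbound}
K\le(1+o(1))(b\,e_0+b'e_1).
\end{equation}

\medskip\noindent\emph{Conclusion.} Substitute \eqref{eq:Kbound} in \eqref{eq:local}, and use $e_1\le r$ and $P\to\bmu$. This gives
\[
V\Big(\sum_i\ell_\mu(I_i)-1\Big)\le-\Big(\frac\alpha\bmu-b-o(1)\Big)e_0-\Big(\kappa-\frac\alpha\bmu-b'-o(1)\Big)r .
\]
Both brackets are positive, by the choice of $b$ and by \eqref{eq:eta}. Hence $\sum_i\ell_\mu(I_i)\le1$.

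Equality forces $e_0=r=0$. Then $e_1=0$, and $K=0$ by \eqref{eq:Kbound}. So $\omega=\one_E$, and $x_i$ equals $1$ on $E_i$ and $m_i^0$ otherwise. This is the veto structure with shares $t_i$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:region}}

We have already proved the ``if'' part. Suppose that the rest of the theorem fails for every choice of the threshold. Then there is a sequence of structures with prior $\mu\le\frac12$ such that $\max_iI_i\to0$ and $\sum_i\ell_\mu(I_i)\ge1$, and none of them is of the form allowed in the equality case.

By convexity and \eqref{eq:phi}, $\ell_\mu(I)\le I/V$. Hence $\sum_iI_i\ge V$, and Theorem \ref{thm:capacity} gives $\sum_iI_i\to V$. By Proposition \ref{pro:rigid}, along a subsequence $\rho$ converges to $V\delta_1$ or to $V\delta_0$. The first case contradicts Proposition \ref{pro:local}.

In the second case we apply Proposition \ref{pro:local} with the states exchanged. It shows that eventually $\sum_i\ell_{\bmu}(I_i)\le1$, with equality only for a mirror veto structure. If $\mu=\frac12$, then $\ell_{\bmu}=\ell_\mu$ and we have a contradiction.

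If $\mu<\frac12$, then $\alpha>\beta$. The function $z\mapsto(e^z-1-z)/z^2$ is strictly increasing for $z>0$. So \eqref{eq:phi} gives $\varphi_\mu'(0)=\varphi_{\bmu}'(0)$ and $\varphi_\mu''(0)>\varphi_{\bmu}''(0)$. Therefore $\ell_\mu(I)<\ell_{\bmu}(I)$ for all small $I>0$. It follows that eventually $\sum_i\ell_\mu(I_i)<1$, again a contradiction. \qed

\section{Symmetric Product Distributions}\label{sec:sym}

Let $Q$ be a distribution on $[0,1]$ with mean $\mu$. The product distribution $Q^n$ is \emph{feasible} if it is the joint distribution of the posteriors in some structure. \citet{ab2022} test feasibility for a given finitely supported $Q$. Theorem \ref{thm:region} lets us optimize over all $Q$.

\begin{corollary}\label{cor:sym}
Let $\mu\le\frac12$ and $n\ge H(\mu)/\varepsilon(\mu)$, and put $q=\bmu^{\,1/n}$. If $Q^n$ is feasible, then
\[
\int D(x)\,dQ(x)\le H(\mu)-qH(q^{n-1}).
\]
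Equality holds exactly for $Q=(1-q)\delta_1+q\,\delta_{1-q^{n-1}}$ and, when $\mu=\frac12$, for its reflection around $\frac12$.
\end{corollary}

\begin{proof}
All agents have the same information $I$, and $I\le H(\mu)/n\le\varepsilon(\mu)$ by \eqref{eq:pie}. By Theorem \ref{thm:region}, $I\le\varphi_\mu(1/n)$, with equality only for the veto structure with equal shares or, when $\mu=\frac12$, its mirror.
\end{proof}

With a uniform prior, the ratio between this optimum and the information in the majority example of Section \ref{sec:warm} tends to $\pi(\ln2)^2\approx1.51$.

\subsection{Voting}

Suppose that $n$ voters have independent and identically distributed types, and that an anonymous, possibly randomized, rule selects an outcome $\omega\in\{0,1\}$. The outcome and the types form a private private structure. As in \citet{hst}, the mutual information between a voter's type and the outcome measures how responsive the rule is to her. It also measures how much the outcome discloses about her.

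Fix the probability $\mu\le\frac12$ of outcome $1$. For every sufficiently large electorate, Corollary \ref{cor:sym} bounds this quantity by
\[
\varphi_\mu(1/n)=\frac{\ln\mu\cdot\ln(1-\mu)}{n}+O(n^{-2}),
\]
whatever the type space and the rule. When types are nonatomic, the bound is attained by a unanimity rule. This rule selects outcome $0$ if and only if every type lies in a fixed set of probability $\bmu^{\,1/n}$.

\section{Multiple States}\label{sec:multi}

Now let the state take the values $1,\ldots,d$ with positive probabilities $\mu_1,\ldots,\mu_d$ and entropy $H(\omega)$. Structures and informations are defined as before. One might expect the loss from sharing to grow with the entropy, as it would if we distributed independent fair bits one at a time. In fact it stays bounded.

\begin{proposition}\label{pro:multi}
For every $\varepsilon>0$ there is a structure with $\max_iI_i\le\varepsilon$ and
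\[
\sum_iI_i\ge H(\omega)-\big(1-\max_a\mu_a\big).
\]
\end{proposition}

\begin{proof}
Label the states so that $\mu_d$ is largest, and let $W_a=\mu_a+\cdots+\mu_d$. For each $a<d$, let a separate large group of agents generate a binary variable $X_a$ with prior $\mu_a/W_a$, using a veto structure with equal shares. The groups are independent. Let $\omega$ be the first $a$ with $X_a=1$, and let $\omega=d$ if there is none. Then $\omega$ has the required distribution.

A signal in group $a$ is independent of all the other variables $X_{a'}$, and the state reveals $X_a$ exactly when $\omega\ge a$. Hence the information of this signal about $\omega$ is $W_a$ times its information about $X_a$. The total information is therefore at least
\[
\sum_{a<d}W_aV(\mu_a/W_a)=H(\omega)-\sum_{a<d}W_aL(\mu_a/W_a),
\]
where the equality is the chain rule for entropy. The function $L$ is concave, with $L(0)=0$ and $L'(0+)=1$, so $L(m)\le m$. The last sum is thus at most $\sum_{a<d}\mu_a=1-\mu_d$.
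\end{proof}

For two states, Theorem \ref{thm:capacity} shows that this construction is optimal in the limit. We do not know whether chains of veto structures remain optimal for three or more states.

\appendix
\section{Proof of Lemma \ref{lem:tail}}\label{app:tail}

Let $h(z)=((z-b_0)^+)^2$, and let $Y_{-i}=Y-Y_i$. The function $h$ is convex, and both $Y$ and $Y_{-i}$ are at most $Y_{-i}+b_0$. Hence
\[
Y_i\big(h(Y)-h(Y_{-i})\big)\le Y_i^2\,h'(Y_{-i}+b_0)=2Y_i^2\,(Y_{-i})^+ .
\]
Since $Y_i$ has mean zero and is independent of $Y_{-i}$,
\[
\E[Yh(Y)]=\sum_i\E\big[Y_i\big(h(Y)-h(Y_{-i})\big)\big]\le2\sum_i\E Y_i^2\cdot\E(Y_{-i})^+\le2\sigma^3 .
\]
Finally, $z\,h(z)\ge(b-b_0)^2(z-b)^+$ for every real $z$, which gives the claim. \qed

\end{document}
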